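\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Td}{\operatorname{Td}}

\title{The Hodge ring and Newton's power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and Schreieder proved that the Hodge ring of compact K\"ahler manifolds is a polynomial ring over $\Z$ on two
curves and a surface. We give a proof of a few lines, which also produces a closed formula for an arbitrary manifold
in terms of the generators. We then shorten the passage from this theorem to the solution of Hirzebruch's problem on
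topologically invariant combinations of Hodge and Chern numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold of dimension $n$ satisfy
\begin{equation}\label{eq:sym}
h^{p,q}=h^{q,p}=h^{n-q,n-p}=h^{n-p,n-q} \ .
\end{equation}
To decide whether they satisfy any further linear relations, Kotschick and Schreieder~\cite{KS} introduced the Hodge ring
$\Ho_*=\bigoplus_{n\geq 0}\Ho_n$. Here $\Ho_n$ is the free Abelian group on the compact K\"ahler $n$-folds, divided by the
subgroup on which all Hodge numbers vanish, and the product comes from the Cartesian product of manifolds. Their main
theorem is the following.

\begin{thm}[{\cite[Theorem~1]{KS}}]\label{t:main}
Let $L=\C P^1$, let $E$ be an elliptic curve, and let $S$ be any compact K\"ahler surface of signature $\pm 1$.
Then $L$, $E$ and $S$ are algebraically independent in $\Ho_*$, and $\Ho_*=\Z[L,E,S]$.
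\end{thm}

The proof in~\cite{KS} is indirect. It maps a polynomial ring to a ring of formal Hodge polynomials, computes the ranks of
both rings in each degree, proves by a minimal counterexample argument that the map is injective modulo every prime, and
obtains surjectivity from the theory of elementary divisors. The authors mention that an induction on the dimension is also
possible. Van Dobben de Bruyn~\cite[Section~3]{vDdB} simplified the argument while adapting it to the larger ring in
which only Serre duality is imposed. He keeps the rank count and the reduction modulo all primes, and proves injectivity
using Krull dimension and a Jacobian. Stelzig~\cite{St} relies on these computations in his work on arbitrary compact
complex manifolds.

The purpose of this paper is to replace these arguments by an identity. Set
\begin{equation}\label{eq:ABC}
A=L \ , \qquad B=E-L \ , \qquad C=L^2-\C P^2 \ ,
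\end{equation}
as in~\cite{KS}. For $k\geq 1$ let $N_k$ be Newton's integral polynomial expressing a power sum in two variables through
their sum and product,
$$
N_k(\alpha+\beta,\alpha\beta)=\alpha^k+\beta^k \ ,
$$
and put $N_0=1$. We shall see that every $M\in\Ho_n$ satisfies
\begin{equation}\label{eq:formula}
M=\sum_{\substack{0\leq q\leq p\\ p+q\leq n}} h^{p,q}(M)\cdot N_{n-p-q}(A,C)\cdot N_{p-q}(B,C)\cdot C^q \ .
\end{equation}
The reason is that, in coordinates centred at the middle of the Hodge diamond, the symmetries~\eqref{eq:sym} become two
independent changes of sign. The sum over an orbit therefore factors into a vertical and a horizontal power sum.

Section~\ref{s:ring} contains the complete proof of~\eqref{eq:formula} and of Theorem~\ref{t:main}. It involves no rank
count, no reduction modulo primes and no induction on the dimension. Its only inputs are the symmetries~\eqref{eq:sym}, the
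K\"unneth formula and the Hodge index theorem for surfaces. The two consequences emphasized in~\cite{KS} are visible in the
formula:
\begin{enumerate}
\item Products of $L$, $E$ and $\C P^2$ span $\Ho_*$, so projective varieties and K\"ahler manifolds define the same ring.
\item All universal linear relations and congruences among Hodge numbers follow from~\eqref{eq:sym}, see
Corollary~\ref{c:basis}.
\end{enumerate}
Paulsen and Schreieder~\cite{PS} have since excluded polynomial relations as well, by geometric constructions.

The rest of the paper derives the three applications stated as Theorems~2, 3 and~4 in~\cite{KS}. In them, varieties are
smooth complex projective varieties of a fixed dimension $n$, and Hodge numbers are taken modulo~\eqref{eq:sym}. We allow
the modulus $m=0$.

\begin{thm}\label{t:birat}
An integral combination of Hodge numbers is birationally invariant modulo $m$ exactly when it agrees modulo $m$ with an
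integral combination of the $h^{p,0}$.
\end{thm}

The other two applications answer Problem~31 of Hirzebruch~\cite{Hir1}, which asks for the topologically invariant
combinations of Hodge and Chern numbers. Put $\tilde b_k=b_k$ for even $k$ and $\tilde b_k=b_k/2$ for odd $k$. With $\sigma$
the signature and $e$ the Euler characteristic, put $\tau=\frac14(\sigma-(-1)^{n/2}e)$ for even $n$ and $\tau=0$ for odd $n$.
All these numbers are integers.

\begin{thm}\label{t:Hodge}
Modulo $m$, an integral combination of Hodge numbers is
\begin{enumerate}
\item invariant under orientation-preserving homeomorphisms, or under orientation-preserving diffeomorphisms, exactly when it
is an integral combination of $\tau$ and the $\tilde b_k$;
\item invariant under all homeomorphisms, or, for $n\neq 2$, under all diffeomorphisms, exactly when it is an integral
combination of the $\tilde b_k$.
\end{enumerate}
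\end{thm}

See Remark~\ref{r:tau} for the use of $\tau$ instead of $\sigma$. In the last statement,
$\chi_p=\sum_q(-1)^qh^{p,q}$, and $\Td_p$ is the combination of Chern numbers that equals $\chi_p$ by the
Hirzebruch--Riemann--Roch theorem~\cite{Hir2}.

\begin{thm}\label{t:mixed}
Modulo the span of the $\chi_p-\Td_p$, a rational combination of Hodge and Chern numbers is
\begin{enumerate}
\item invariant under orientation-preserving homeomorphisms, or under orientation-preserving diffeomorphisms, exactly when it
is a combination of Betti and Pontryagin numbers;
\item invariant under all homeomorphisms, or, for $n\neq 2$, under all diffeomorphisms, exactly when it is a combination of
Betti numbers.
\end{enumerate}
\end{thm}

Unlike Theorem~\ref{t:main}, the last two theorems depend on substantial earlier work, both here and in~\cite{KS}. They
need Kotschick's pairs of homeomorphic surfaces~\cite{K92}, and Theorem~\ref{t:mixed} needs his solution of the problem
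for Chern numbers alone~\cite{K12}. Our proof of Theorem~\ref{t:Hodge} in Section~\ref{s:Hodge} follows~\cite{KS} closely.
In Section~\ref{s:mixed}, however, we dispense with the Chern--Hodge and Pontryagin--Poincar\'e rings and their special
generators. The mixed problem reduces to the one for Chern numbers because two elements of $\Ho_*$ are coprime.

\subsection*{Attribution}
The generators~\eqref{eq:ABC}, the variable recording the dimension, the ideals considered below and the use of an elliptic
factor to kill Chern numbers all come from~\cite{KS}. Reading the Hodge diamond as a weight diagram centred at the origin is
standard in Lefschetz theory; see for example~\cite{KiS}. The $N_k$ with $k\geq 1$ are also known as Dickson polynomials.
Our contribution is the formula~\eqref{eq:formula}, which we have not seen elsewhere, the resulting proof of
Theorem~\ref{t:main}, and the reduction in Section~\ref{s:mixed}. No result of~\cite{KS} is assumed.

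\section{The structure of the Hodge ring}\label{s:ring}

For $M\in\Ho_n$ define the centred Hodge polynomial
$$
H(M)=\sum_{p,q=0}^n h^{p,q}(M)\cdot u^{n-p-q}\,v^{p-q}\,w^n \ \in \ \Z[u^{\pm1},v^{\pm1},w] \ .
$$
The three exponents determine $(n,p,q)$, so $H$ is injective on $\Ho_*$. They are linear in $(n,p,q)$, so $H$ is a ring
homomorphism by the K\"unneth formula. We identify $M$ with $H(M)$. Then
$$
L=(u+u^{-1})w \ , \qquad E=(u+u^{-1}+v+v^{-1})w \ , \qquad \C P^2=(u^2+1+u^{-2})w^2 \ ,
$$
and the elements~\eqref{eq:ABC} are
$$
A=uw+u^{-1}w \ , \qquad B=vw+v^{-1}w \ , \qquad C=w^2 \ .
$$

\begin{thm}\label{t:ABC}
Formula~\eqref{eq:formula} holds, and $A$, $B$, $C$ are algebraically independent. Thus $\Ho_*=\Z[A,B,C]$ is a polynomial
ring.
\end{thm}
\begin{proof}
Write $[t]_k=t^k+t^{-k}$ for $k\geq 1$, and $[t]_0=1$. The symmetries $(p,q)\mapsto(n-q,n-p)$ and $(p,q)\mapsto(q,p)$ say
that $M$ is unchanged by $u\mapsto u^{-1}$ and by $v\mapsto v^{-1}$. Collecting the monomials whose exponents differ only in
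sign gives
$$
M=\sum_{\substack{0\leq q\leq p\\ p+q\leq n}} h^{p,q}(M)\cdot [u]_{n-p-q}\,[v]_{p-q}\,w^n \ .
$$
The elements $uw$ and $u^{-1}w$ have sum $A$ and product $C$, so $[u]_k\,w^k=N_k(A,C)$. In the same way
$[v]_k\,w^k=N_k(B,C)$. Since $n=(n-p-q)+(p-q)+2q$, we obtain
\begin{equation}\label{eq:orbit}
[u]_{n-p-q}\,[v]_{p-q}\,w^n=N_{n-p-q}(A,C)\cdot N_{p-q}(B,C)\cdot C^q \ .
\end{equation}
This proves~\eqref{eq:formula}.

The lexicographically leading term of $A^iB^jC^k$ is $u^iv^jw^{i+j+2k}$, which determines $(i,j,k)$. Hence these
products are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A K\"ahler surface has signature $\sigma=2h^{0,0}+2h^{2,0}-h^{1,1}$ by the Hodge index theorem. As $N_1(a,c)=a$ and
$N_2(a,c)=a^2-2c$, formula~\eqref{eq:formula} for $n=2$ reads
\begin{equation}\label{eq:surface}
S=h^{0,0}A^2+h^{1,0}AB+h^{2,0}B^2-\sigma(S)\,C \ .
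\end{equation}
If $\sigma(S)=\pm1$, then the change of variables from $(A,B,C)$ to $(L,E,S)=(A,A+B,S)$ is triangular with diagonal entries
$\pm1$, and so is invertible over $\Z$.
\end{proof}

This completes the proof of the main theorem. To read off its consequences, denote the element~\eqref{eq:orbit} by
$D^n_{p,q}$. By the right-hand side it lies in $\Ho_n$. By the left-hand side its Hodge numbers are $1$ on the orbit of
$(p,q)$ under the symmetries, and $0$ elsewhere. Therefore:

\begin{cor}\label{c:basis}
The $D^n_{p,q}$ with $0\leq q\leq p$ and $p+q\leq n$ form a $\Z$-basis of $\Ho_n$, dual to the corresponding $h^{p,q}$.
Every array of integers satisfying~\eqref{eq:sym} is the Hodge diamond of an element of $\Ho_n$.
\end{cor}

In particular, $\Ho_*$ is the whole ring of formal Hodge polynomials, so we also recover~\cite[Theorem~6]{KS}. The variables
used there are $x=v/u$, $y=1/(uv)$ and $z=uw$.

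\begin{ex}
A quintic threefold has $h^{0,0}=h^{1,1}=h^{3,0}=1$, $h^{2,1}=101$ and $h^{1,0}=h^{2,0}=0$. Its class is
$$
(A^3-3AC)+AC+(B^3-3BC)+101\,BC=A^3+B^3-2AC+98\,BC \ .
$$
\end{ex}

\section{Three principal ideals}\label{s:ideals}

From now on a \emph{monomial} is a product of copies of $L$, $E$ and $\C P^2$, viewed as a projective variety. By
Theorem~\ref{t:main} the monomials form a basis of $\Ho_*$. We regard combinations of Hodge numbers as homomorphisms defined
on $\Ho_n$.

The first ideal we need is $(C)$, which governs birational invariance.

\begin{proof}[Proof of Theorem~\ref{t:birat}]
The birational invariance of the $h^{p,0}$ is classical~\cite[p.~494]{GH}. Conversely, let $\varphi\colon\Ho_n\to\Z/m\Z$ be
birationally invariant. For each monomial $Z$ of dimension $n-2$, the element $CZ=L^2\times Z-\C P^2\times Z$ is a difference
of birational varieties. So $\varphi$ kills the multiples of $C$, among them all terms of~\eqref{eq:formula} with $q\geq 1$.
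What remains is $\varphi=\sum_p\varphi(D^n_{p,0})\,h^{p,0}$.
\end{proof}

The other two ideals are generated by $E$ and by
$$
G=B^2-4C=(v-v^{-1})^2w^2 \ .
$$
Note that $\sigma(G)=4$ by~\eqref{eq:surface}.

\begin{prop}\label{p:ideals}
An element of $\Ho_n$ lies in $(G)$ if and only if all its Betti numbers vanish. It lies in $(E)$ if and only if all its
$\chi_p$ vanish.
\end{prop}
\begin{proof}
The substitution $v=1$ sends $M\in\Ho_n$ to $\sum_k b_k(M)u^{n-k}w^n$. It fixes $A$ and $C$, sends $B$ to $2w$, and kills $G$.
Since $G$ is monic in $B$, we can write
$$
M=GQ+R_0(A,C)+B\,R_1(A,C) \ ,
$$
and this is sent to $R_0(A,w^2)+2w\,R_1(A,w^2)$. As $A$ and $w$ are algebraically independent, the image vanishes only if
$R_0=R_1=0$.

The substitution $v=-u^{-1}$ sends $M$ to $\sum_p(-1)^p\chi_p(M)u^{n-2p}w^n$. It fixes $A$ and $C$ and kills $E=A+B$. Since
$\Ho_*=\Z[A,C][E]$, its kernel is $(E)$.
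\end{proof}

\begin{cor}\label{c:Betti}
A homomorphism $\Ho_n\to\Z/m\Z$ that kills the multiples of $G$ is an integral combination of the $\tilde b_k$.
\end{cor}
\begin{proof}
The map $(\tilde b_0,\ldots,\tilde b_n)\colon\Ho_n\to\Z^{n+1}$ has kernel $(G)\cap\Ho_n$, by Proposition~\ref{p:ideals} and
Poincar\'e duality. It is onto, because it takes the elements $D^n_{\lceil k/2\rceil,\lfloor k/2\rfloor}$ with
$0\leq k\leq n$ to the standard basis.
\end{proof}

\section{Topological invariance of Hodge numbers}\label{s:Hodge}

We use the following examples of Kotschick~\cite[Theorem~3.7]{K92}, in the same form as~\cite[Section~5]{KS}. There are two
pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ of simply connected projective surfaces such that $X_i$ is orientation-reversingly
homeomorphic to $Y_i$, and $\gcd(\sigma(X_1),\sigma(X_2))=2$.

By Proposition~\ref{p:ideals}, $X_i-Y_i$ is an integer multiple of $G$. Comparing signatures gives
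$X_i-Y_i=\frac12\sigma(X_i)\,G$. The two coefficients are coprime, so there are integers $a_1$, $a_2$ with
\begin{equation}\label{eq:G}
G=a_1(X_1-Y_1)+a_2(X_2-Y_2) \ .
\end{equation}

\begin{lem}\label{l:products}
Let $Z$ be a monomial. Then $X_i\times Z$ and $Y_i\times Z$ are homeomorphic. They are diffeomorphic if $\dim Z>0$, and
orientation-preservingly diffeomorphic if $L$ or $E$ is a factor of $Z$.
\end{lem}
\begin{proof}
The first claim is clear. Closed simply connected smooth four-manifolds with isomorphic intersection forms are smoothly
$h$-cobordant~\cite{W}. So there is an $h$-cobordism $W$ between $X_i$ and $Y_i$, the latter with reversed orientation. If
$\dim Z>0$, then $W\times Z$ is an $h$-cobordism of real dimension at least $7$. Its fundamental group is free Abelian, and
so has trivial Whitehead group~\cite{BHS}. Hence it is a product by the $s$-cobordism theorem~\cite{Ker}. Finally, $L$ and
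$E$ have orientation-reversing self-diffeomorphisms, which can be used to correct the orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Hodge}]
We first check that $\tau$ is integral on $\Ho_n$ for even $n$. On $(\C P^2)^k$ its value is $(1-(-3)^k)/4$. Every other
monomial of even dimension has at least two curves as factors, so that $\sigma=0$ and $4$ divides $e$.

The combinations listed in the theorem plainly have the stated invariance. For the converse, consider
$\varphi\colon\Ho_n\to\Z/m\Z$, and let $Z$ run over the monomials of dimension $n-2$. The products $GZ$ span
$(G)\cap\Ho_n$, which is zero for $n<2$.

Under either hypothesis of (2), equation~\eqref{eq:G} and Lemma~\ref{l:products} give $\varphi(GZ)=0$ for all $Z$, and
Corollary~\ref{c:Betti} applies.

Under either hypothesis of (1), they give $\varphi(GZ)=0$ unless $Z$ is a power of $\C P^2$, possibly the zeroth. Now
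$\tau(GZ)=\sigma(Z)$ is $1$ for such a power, and $0$ for all other $Z$. So Corollary~\ref{c:Betti} applies to
$\varphi-c\tau$ for a suitable integer $c$.
\end{proof}

\begin{rem}\label{r:tau}
In~\cite[Theorem~3]{KS} the signature appears in place of $\tau$. This makes no difference over $\Q$ or for odd $m$. For even
$m$ that statement should be read as allowing the denominator $4$. Indeed, $h^{2,0}$ is an oriented homeomorphism invariant of
projective surfaces and takes the value $1$ on $G$, whereas every integral combination of $\sigma$ and the $\tilde b_k$ takes
a value divisible by $4$ there.
\end{rem}

\section{Topological invariance of Hodge and Chern numbers}\label{s:mixed}

The mixed problem reduces to the problem for Chern numbers by the following observation.

\begin{prop}\label{p:split}
Let $\eta$ and $\gamma$ be rational combinations of Hodge numbers and of Chern numbers respectively. If $\eta+\gamma$ is an
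oriented diffeomorphism invariant of projective $n$-folds, then $\eta$ is a rational combination of the $b_k$ and the $\chi_p$.
\end{prop}
\begin{proof}
Let $Z$ be a monomial of dimension $n-3$. By Lemma~\ref{l:products}, $\eta+\gamma$ takes the same value on
$X_i\times E\times Z$ and on $Y_i\times E\times Z$. The Chern numbers of both varieties vanish because of the factor $E$, so
$\eta$ also takes the same value on them. By~\eqref{eq:G}, $\eta$ vanishes on $(EG)\cap\Ho_n$. For $n<3$ this holds trivially.

The element $E$ is prime in $\Ho_*=\Z[A,C][E]$ and does not divide $G$, since $G\equiv A^2-4C$ modulo $E$. Therefore
$(EG)=(E)\cap(G)$. By Proposition~\ref{p:ideals}, the degree $n$ part of this ideal is the common kernel of the $\chi_p$ and
the $b_k$. A rational linear form vanishing on this kernel lies in their span.
\end{proof}

For Chern numbers alone, Kotschick~\cite[Theorems~1--3]{K12} proved the following. A rational combination of Chern numbers
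that is an oriented diffeomorphism invariant of projective $n$-folds lies in the span of $c_n$ and the Pontryagin numbers. If
it is invariant under all homeomorphisms, or under all diffeomorphisms and $n\geq 3$, then it is a multiple of $c_n$. For
$n\leq 1$ there are no other Chern numbers.

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
Betti numbers are homeomorphism invariants, and Pontryagin numbers are oriented homeomorphism invariants by Novikov's
theorem~\cite{N}. This gives one direction.

Conversely, suppose that $\eta+\gamma$ has one of the four invariance properties. Each of them implies oriented diffeomorphism
invariance, so Proposition~\ref{p:split} gives $\eta=\beta+\sum_p\lambda_p\chi_p$ with $\beta$ a combination of Betti numbers.
Thus
$$
\eta+\gamma=\beta+\gamma'+\sum_p\lambda_p(\chi_p-\Td_p) \ , \qquad\textrm{where}\qquad \gamma'=\gamma+\sum_p\lambda_p\Td_p \ .
$$
The combination $\gamma'$ of Chern numbers agrees with $\eta+\gamma-\beta$ on all varieties, and so has the same invariance
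property as $\eta+\gamma$. By Kotschick's theorem it is a combination of $c_n$ and the Pontryagin numbers in case (1), and a
multiple of $c_n$ in case (2). Finally,
$$
c_n=\sum_p(-1)^p\Td_p=\sum_k(-1)^kb_k-\sum_p(-1)^p(\chi_p-\Td_p) \ ,
$$
which completes the proof.
\end{proof}

\end{document}
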